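\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\str}{\mathcal{A}}
\newcommand{\ov}{\overline}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Resolution of log differentiable spaces]{A short proof of resolution \\ for log differentiable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Gillam and Molcho that every fs log differentiable space, and every fine positive one, can be made free by a locally projective, surjective, log smooth morphism which does not change the free locus. The combinatorial step is a recursion on faces: resolve the boundary of a cone, join it to the barycenter, and apply the Fujiki--Oka algorithm. It needs neither resolution of complex varieties nor any ordering or labelling of rays.
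\end{abstract}

\maketitle

\section*{Introduction}

Transverse fibered products of manifolds with corners can have toric singularities, and one would like to remove these by blowing up \cite{KM}. Gillam and Molcho \cite{GM} treat this problem by means of logarithmic geometry. Their main theorem \cite[Theorem~10.4.1]{GM} says that an fs log differentiable space, or a fine positive log differentiable space, receives a locally projective, surjective, log smooth map from a space with free log structure, and that this map is an isomorphism wherever the log structure was already free. In particular, every log smooth positive log differentiable space is resolved by a manifold with corners. We reprove these statements in full as Theorem~\ref{thm:main} and Corollary~\ref{cor:corners}.

Locally the problem is to subdivide a rational cone into regular cones, which is classical \cite{KKMS}. The difficulty is that the classical algorithm makes choices, and the results need not glue. What is wanted is a rule which is invariant under isomorphisms of cones, is compatible with passage to faces, and leaves regular cones alone.

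Gillam and Molcho extract such a rule from functorial resolution of complex varieties. The work of Nizio\l{} \cite{Niz} and Illusie--Temkin \cite{IT} on log schemes also draws on resolution in characteristic zero. The algorithms of \cite[\S4.4]{ACMW} and \cite[\S5]{Bak} are combinatorial, but they start from a barycentric subdivision, which changes regular cones. The closest earlier result, and the simplest we know that has all three properties, is due to W\l{}odarczyk \cite[Theorem~4.6.1]{Wlo}. He subdivides at canonical barycenters of irreducible faces and keeps a \emph{marking} of the vertices. The marking defines a partial order on lattice vectors, and the classical algorithm is then run at vectors which are minimal for this order.

We observe that no such tie-breaking is needed if the boundary of a cone is completely resolved before its interior. Join the resolved boundary to the barycenter $v$. In each resulting cone containing $v$, the facet opposite to $v$ is regular, so a lattice point of the fundamental parallelepiped is determined by its height over that facet. We subdivide at the point of height one. The facets opposite to $v$ are again regular, and the multiplicity has dropped. Thus the irreducible faces, the marking and the order are all replaced by the single formula \eqref{eq:center}, and the process stops because one positive integer decreases in every round. The whole construction is in \S\ref{section:apex} and \S\ref{section:canonical}.

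The ingredients are not new. For a cone with a regular facet, repeated subdivision at the point of height one is the resolution of Fujiki \cite{Fuj} and Oka \cite{Oka}; see also \cite{Ash} and \cite[\S2.3]{SS}, where that point is called the \emph{Oka center}. Oka used it to construct regular subdivisions of more general fans. Induction over skeleta is also a familiar device; see for instance \cite[Theorem~6.6.31]{GR}. Our contribution is to notice that the two together give a rule with all three properties.

To pass from cones to spaces we use Kato's method of gluing by a universal property \cite[\S9]{Kat2}, as do \cite{GM} and \cite{Kot}. We state the property pointwise, in the manner of \cite[\S3.6]{KU}. This makes monoidal spaces, ideal sequences and a separate saturation step unnecessary. From \cite{GM} we take only the definitions and the formal properties of log spaces recalled in \S\ref{section:lds}.

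\setcounter{tocdepth}{2}
\tableofcontents

\section{Cones} \label{section:cones}

This section contains the combinatorial part of the proof. It does not involve log geometry.

\subsection{Cone basics} \label{section:conebasics}

A \emph{cone} is a strongly convex rational polyhedral cone $\sigma \subseteq N \otimes \RR$, where $N$ is a lattice. Let $N_\sigma$ be the group of lattice points in its linear span, and let $\partial\sigma$ be the union of its proper faces. An \emph{isomorphism} of cones is an isomorphism $N_\sigma \to N_{\sigma'}$ carrying $\sigma$ onto $\sigma'$. Fans are finite fans in the sense of toric geometry \cite{Ful}. A \emph{subdivision} of a cone is a subdivision of the fan of its faces.

The \emph{vertices} of a cone or fan are the primitive generators of its rays. A cone $\sigma$ is \emph{simplicial} iff its vertices are linearly independent. Its \emph{multiplicity} is then the index in $N_\sigma$ of the subgroup they generate, and is divisible by the multiplicity of each face. A cone is \emph{regular} iff it is simplicial of multiplicity one. A fan is simplicial or regular iff all its cones are.

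Let $w$ be a primitive vector in the support of a fan $\Sigma$. The \emph{star subdivision} $\Sigma(w)$ keeps the cones not containing $w$, and replaces each cone $\tau \ni w$ by the cones $\rho + \RR_{\geq 0} w$, where $\rho$ runs over the faces of $\tau$ not containing $w$. It is a subdivision of $\Sigma$ \cite[\S11.1]{CLS}.

\subsection{Fans with an apex} \label{section:apex}

The following is the Fujiki--Oka algorithm, run in all cones of a fan at once.

\begin{lem} \label{lem:apex}
Let $\Sigma$ be a simplicial fan with a vertex $v$ such that every cone not containing $v$ is regular. Then $\Sigma$ has a regular subdivision $\Sigma^v$ whose formation commutes with lattice isomorphisms of pairs $(\Sigma,v)$. It is obtained by star subdivisions at vectors lying in no regular cone of $\Sigma$. In particular, it contains every regular cone of $\Sigma$.
\end{lem}

\begin{proof}
Let $d$ be the largest multiplicity in $\Sigma$. If $d=1$, put $\Sigma^v := \Sigma$. Suppose $d>1$.

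Consider a cone $\tau \in \Sigma$ of multiplicity $\mu$ with vertices $v,e_1,\dots,e_k$. The $e_i$ span a regular cone, so the $v$-coordinate $N_\tau \to \RR$ has kernel $\bigoplus \ZZ e_i$, and therefore has image $\frac{1}{\mu}\ZZ$. Hence, when $\mu=d$, there is exactly one lattice point of the form
\begin{equation} \label{eq:center}
w_\tau = \frac{1}{d}\, v + \sum_{i=1}^k c_i e_i, \qquad 0 \leq c_i < 1.
\end{equation}
The vectors $w_\tau,e_1,\dots,e_k$ form a basis of $N_\tau$. Call these points $w_\tau$ \emph{centers}.

Suppose $\tau' \in \Sigma$ contains the center $w_\tau$. Then $w_\tau$ lies in the common face $\tau \cap \tau'$, so it has the same nonzero coordinates in $\tau'$ as in $\tau$. Its $v$-coordinate shows that $d$ divides the multiplicity of $\tau'$. That multiplicity is therefore $d$, and $w_{\tau'}=w_\tau$ by uniqueness. Thus a cone of multiplicity $d$ contains exactly one center, and the other cones contain none. The star subdivisions at the centers consequently give the same fan $\Sigma'$ in any order: each $\tau$ of multiplicity $d$ is subdivided at $w_\tau$, and the other cones are kept.

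The maximal pieces of such a $\tau$ arise by substituting $w_\tau$ for a vertex with nonzero coefficient in \eqref{eq:center}. This multiplies the multiplicity by that coefficient, which is less than one. So all multiplicities in $\Sigma'$ are less than $d$. A new cone not containing $v$ has its vertices among $w_\tau,e_1,\dots,e_k$, so it is regular. Hence $(\Sigma',v)$ satisfies the hypothesis of the lemma, and we put $\Sigma^v := (\Sigma')^v$ by induction on $d$. No choice has been made, and the regular cones of $\Sigma$ contain no center in any round.
\end{proof}

\subsection{Canonical subdivision} \label{section:canonical}

\begin{thm} \label{thm:canonical}
One can assign to every cone $\sigma$ a regular subdivision $R(\sigma)$ so that:
\begin{enumerate}[label=\textup{(R\arabic*)}, ref=R\arabic*]
\item \label{R1} If $\sigma$ is regular, $R(\sigma)$ is the fan of faces of $\sigma$.
\item \label{R2} An isomorphism $\sigma \to \sigma'$ carries $R(\sigma)$ to $R(\sigma')$.
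\item \label{R3} If $\rho$ is a face of $\sigma$, then $R(\rho) = \{ \tau \in R(\sigma) : \tau \subseteq \rho \}$.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $\dim \sigma$. For regular $\sigma$ take \eqref{R1} as the definition. Otherwise, the fans $R(\rho)$ of the proper faces fit together, by \eqref{R3}, to a regular fan $B$ with support $\partial\sigma$. Let $v$ be the primitive vector on the ray through the sum of the vertices of $\sigma$. It lies in the relative interior of $\sigma$, so
\[ v * B := B \cup \{ \tau + \RR_{\geq 0} v : \tau \in B \} \]
is a simplicial subdivision of $\sigma$. Its cones not containing $v$ are those of $B$. Lemma~\ref{lem:apex} therefore applies, and we define
\[ R(\sigma) := (v * B)^v. \]
Each step commutes with isomorphisms, which gives \eqref{R2}. Since $B$ is regular, $R(\sigma)$ contains $B$, which gives \eqref{R3}.
\end{proof}

From now on $R$ denotes the subdivision just constructed.

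\begin{example}
Let $\sigma$ have vertices $(1,0)$ and $(1,3)$ in $\ZZ^2$. Then $v=(2,3)$, and both maximal cones of $v*B$ have multiplicity $3$. Their centers are $(1,1)$ and $(1,2)$, and the process ends after one round. For the cone over a unit square, $v*B$ is already regular.
\end{example}

\subsection{Projectivity} \label{section:projectivity}

\begin{lem} \label{lem:stars}
For every fan $\Sigma$, the subdivision $R(\Sigma) := \bigcup_{\sigma \in \Sigma} R(\sigma)$ can be obtained from $\Sigma$ by a sequence of star subdivisions.
\end{lem}

\begin{proof}
We use induction on the number of cones. If $\Sigma$ is regular there is nothing to do. Otherwise choose a maximal cone $\sigma$ which is not regular, with $v$ and $B$ as above. Put $\Sigma_0 := \Sigma \setminus \{\sigma\}$ and write $R(\Sigma_0) = \Sigma_0(w_1)\cdots(w_k)$.

Subdivide $\Sigma$ first at $v$ and then at $w_1,\dots,w_k$. For a cone $\tau \subseteq \partial\sigma$, the pyramid $\tau + \RR_{\geq 0}v$ contains $w_i$ iff $\tau$ does, and its star subdivision is then the join of $v$ with that of $\tau$. So we arrive at $R(\Sigma_0) \cup (v*B)$. Now perform the star subdivisions which turn $v*B$ into $(v*B)^v$. Their centers lie in $\sigma \setminus \partial\sigma$, so they do not affect $R(\Sigma_0)$.
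\end{proof}

Star subdivisions are well known to be projective \cite[\S11.1]{CLS}. We include the argument, in the form we need.

\begin{lem} \label{lem:convex}
For every cone $\sigma$ there are a function $\psi : \sigma \to \RR$ and rational linear forms $\ell_\tau$, indexed by the maximal cones $\tau$ of $R(\sigma)$, such that $\ell_\tau = \psi$ on $\tau$ and $\ell_\tau > \psi$ on $\sigma \setminus \tau$.
\end{lem}

\begin{proof}
The trivial subdivision has such data, with $\psi=0$. By Lemma~\ref{lem:stars} it suffices to pass from data for a subdivision $\Sigma$ to data for $\Sigma(w)$. Let $\varphi$ be the function which is linear on the cones of $\Sigma(w)$, equals $1$ at $w$, and vanishes at the other vertices. Given a maximal cone $\tau'$ of $\Sigma(w)$, let $\tau$ be the maximal cone of $\Sigma$ containing it, and let $u$ be a rational form equal to $\varphi$ on $\tau'$. Take $\psi + \varepsilon\varphi$ and $\ell_\tau + \varepsilon u$ for a small rational $\varepsilon>0$.

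These agree on $\tau'$, and it is enough to check the strict inequality at each vertex $e \notin \tau'$ of $\Sigma(w)$. If $e \notin \tau$, it follows from $\ell_\tau(e) > \psi(e)$. If $e \in \tau$, then $\tau' = \rho + \RR_{\geq 0}w$ for a facet $\rho$ of $\tau$. The form $u$ vanishes on $\rho$ and is positive on $\tau \setminus \rho$, so $u(e) > 0 = \varphi(e)$.
\end{proof}

\section{Log spaces} \label{section:logspaces}

Here we translate Lemma~\ref{lem:convex} into the language of monoids and recall the definitions which enter the main theorem.

\subsection{Monoids} \label{section:monoids}

A commutative monoid $P$ is \emph{fine} iff it is finitely generated and embeds in its group $P^{\gp}$, which may have torsion. It is \emph{fs} iff it is also saturated in $P^{\gp}$. We write $P^*$ for its group of units. A fine monoid $P$ has a cone
\[ \sigma_P := \{ n \in \Hom(P^{\gp},\RR) : n(P) \subseteq \RR_{\geq 0} \}, \]
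the lattice being $\Hom(P^{\gp},\ZZ)$. We regard elements of $P^{\gp}$ as linear forms on $\sigma_P$. For a face $F$ of $P$, the map $\sigma_{P/F} \to \sigma_P$ is an isomorphism of cones onto the face $\sigma_P \cap F^\perp$. For a cone $\tau \subseteq \sigma_P$, put
\[ P_\tau := \{ m \in P^{\gp} : m \geq 0 \text{ on } \tau \} \supseteq P. \]
We use the following standard facts about duality \cite[\S I.2.2]{Ogus}, \cite[\S1.2]{Ful}.
\begin{enumerate}[label=(D\arabic*), ref=D\arabic*]
\item \label{D1} An element of $P$ which vanishes on $\sigma_P$ is a unit.
\item \label{D2} If $P$ is fs, then $P_{\sigma_P} = P$.
\item \label{D3} The monoid $P_\tau$ is fs and its cone is $\tau$. The faces of $\tau$ are the cones $\tau \cap m^\perp$ with $m \in P_\tau$, and $P_{\tau \cap m^\perp} = P_\tau + \NN(-m)$.
\end{enumerate}

The next lemma is the usual passage from an ample toric divisor to a very ample one.

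\begin{lem} \label{lem:ample}
Let $P$ be a fine monoid. There is a finite set $A \subseteq P^{\gp}$ such that the cones
\[ \tau_a := \{ n \in \sigma_P : a(n) \leq b(n) \text{ for all } b \in A \}, \qquad a \in A, \]
belong to $R(\sigma_P)$ and include its maximal cones, and such that each $P_{\tau_a}$ is generated by $P$ and the elements $b-a$, $b \in A$.
\end{lem}

\begin{proof}
Take $\psi$ and the $\ell_\tau$ from Lemma~\ref{lem:convex}. For each maximal $\tau$ choose a finite generating set $G_\tau \ni 0$ of $P_\tau$. After multiplying $\psi$ and the $\ell_\tau$ by a suitable large integer, we may assume that $\ell_\tau$ is given by an element of $P^{\gp}$, and that $\ell_\tau + g > \psi$ at all vertices outside $\tau$, for all $g \in G_\tau$. Put $A := \bigcup_\tau (\ell_\tau + G_\tau)$.

Let $a = \ell_\tau + g$ with $g \in G_\tau$. Then $a-\psi$ equals $g \geq 0$ on $\tau$ and is positive elsewhere. Hence $\psi = \min_{b \in A} b$, and $\tau_a = \tau \cap g^\perp$. This proves the first claim.

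Let $S$ be generated by $P$ and the $b-a$. Its cone is $\tau_a$, so $S \subseteq P_{\tau_a}$. The element $-g = \ell_\tau - a$ of $S$ vanishes on $\tau_a$, so $g \in S$ by \eqref{D1}. Hence $S$ contains $g' = (\ell_\tau + g' - a) + g$ for every $g' \in G_\tau$. It follows that $S \supseteq P_\tau + \NN(-g) = P_{\tau_a}$.
\end{proof}

\subsection{Log differentiable spaces} \label{section:lds}

We follow the terminology of \cite[\S\S2, 5, 6]{GM}; for differentiable spaces see \cite{NS}. Let $K$ be one of the multiplicative monoids $\RR$ and $\RR_+ = [0,\infty)$. On a differentiable space $X$, let $\str_X \subseteq \mathcal{O}_X$ be the sheaf of functions with values in $K$. A \emph{log structure} is a map of sheaves of monoids $\alpha : \M_X \to \str_X$ such that $\alpha^{-1}(\str_X^*) \to \str_X^*$ is an isomorphism. A differentiable space with a log structure is a \emph{log differentiable space} if $K=\RR$, and a \emph{positive log differentiable space} if $K = \RR_+$. We treat the two cases together and say \emph{log space}. We put $\ov{\M}_X := \M_X/\M_X^*$.

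A \emph{chart} on an open set $U$ is a homomorphism $P \to \M_X(U)$ whose associated log structure is $\M_X|U$. A log space is \emph{fine} (resp.\ \emph{fs}) iff it locally has charts with $P$ fine (resp.\ fs). The \emph{free locus} of a fine log space $X$ is the set of points $x$ with $\ov{\M}_{X,x} \cong \NN^d$ for some $d$, and $X$ is \emph{free} iff this is all of $X$. We use the following formal properties.
\begin{enumerate}[label=(L\arabic*), ref=L\arabic*]
\item \label{L1} Log spaces and their morphisms can be glued along open subspaces. Fibered products exist, and commute with passage to the underlying differentiable space and the underlying set.
\item \label{L2} For a fine monoid $P$, the functor $Y \mapsto \Hom(P,\M_Y(Y))$ is represented by a log space $\AA(P)$. It has $P$ as a chart, and its set of points is $\Hom(P,K)$. Inverting $p \in P$ gives the open subspace where $p$ is a unit. A surjection of monoids gives a closed embedding of differentiable spaces.
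\item \label{L3} Let $P \to \M_X(X)$ be a fine chart. Then $\ov{\M}_{X,x} = P/F_x$, where $F_x$ is the face of elements which become units at $x$. For any map $P \to S$ of fine monoids, $S$ is a chart for $X \times_{\AA(P)} \AA(S)$.
\end{enumerate}

A map of differentiable spaces is \emph{smooth} iff it is locally the restriction of a projection $V \times \RR^n \to V$ to an open subspace. A map $Y \to X$ of fine log spaces is \emph{log smooth} iff, locally on $Y$ and $X$, there are fine charts $Q$ for $X$ and $P$ for $Y$, and a compatible injection $Q \to P$, such that $Y \to X \times_{\AA(Q)} \AA(P)$ is smooth on underlying differentiable spaces. A fine log space is \emph{log smooth} iff it is so over a point with trivial log structure. A \emph{manifold with corners} is a free, log smooth, positive log differentiable space.

For a finite nonempty set $A$, let $\PP^A$ be the log space with homogeneous coordinates $t_a$, $a \in A$. It is glued in the usual way from the open pieces $W_a := \AA(\NN^{A \setminus \{a\}})$ with coordinates $t_b/t_a$. Its underlying differentiable space is a real projective space if $K=\RR$, and a closed simplex in that projective space if $K = \RR_+$. Consequently, a map $Y \to X$ which factors, locally on $X$, through a closed embedding of differentiable spaces $Y \to X \times \PP^A$ is \emph{locally projective} and \emph{Euclidean proper} in the sense of \cite[\S2.5]{GM}.

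\section{Geometric realization} \label{section:realization}

We now use the subdivisions $R(\sigma)$ to modify a fine log space $X$. For $x \in X$, let $\sigma_x$ be the cone of the monoid $\ov{\M}_{X,x}$. A morphism $f : Y \to X$ of fine log spaces induces linear maps $\sigma_y \to \sigma_{f(y)}$. By \eqref{L3}, a fine chart $P$ near $x$ identifies $\sigma_x$ with a face of $\sigma_P$.

\subsection{Local models} \label{section:local}

Suppose $X$ has a global fine chart $P$, and put $\Sigma := R(\sigma_P)$. For $\tau \in \Sigma$, let
\[ X_\tau := X \times_{\AA(P)} \AA(P_\tau). \]
This is an fs log space with chart $P_\tau$. If $\rho = \tau \cap m^\perp$ with $m \in P_\tau$, then $X_\rho$ is the open subspace of $X_\tau$ where $m$ is a unit, by \eqref{D3} and \eqref{L2}. As in the construction of a toric variety, we can therefore glue the $X_\tau$ to an fs log space $X_\Sigma$ over $X$ in which $X_\tau \cap X_{\tau'} = X_{\tau \cap \tau'}$.

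\begin{lem} \label{lem:lift}
Let $Y$ be an fs log space over $X$, and let $Y(\tau)$ be the set of $y \in Y$ such that $\sigma_y \to \sigma_P$ has image in $\tau$. Then $Y(\tau)$ is open. An open subspace $V \subseteq Y$ admits an $X$-morphism to $X_\tau$ iff $V \subseteq Y(\tau)$, and this morphism is unique.
\end{lem}

\begin{proof}
Such a morphism is an extension of $P \to \M_Y(V)$ to $P_\tau$. Since $P_\tau \subseteq P^{\gp}$ and $\M_Y \subseteq \M_Y^{\gp}$, the only candidate is the restriction of $P^{\gp} \to \M_Y^{\gp}(V)$. By \eqref{D2} for $\ov{\M}_{Y,y}$, an element of $P^{\gp}$ maps into $\M_{Y,y}$ iff it is non-negative on the image of $\sigma_y$. By \eqref{D3}, this holds for all elements of $P_\tau$ iff $y \in Y(\tau)$. The condition is open because $P_\tau$ is finitely generated.
\end{proof}

\subsection{Gluing} \label{section:gluing}

Now let $X$ be any fine log space. We characterize the local models by a condition which does not mention a chart.

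\begin{defn}
An fs log space $f : Y \to X$ over $X$ is \emph{admissible} iff, for every $y \in Y$, the image of $\sigma_y \to \sigma_{f(y)}$ lies in a single cone of $R(\sigma_{f(y)})$.
\end{defn}

\begin{prop} \label{prop:terminal}
The category of admissible spaces over $X$ has a terminal object $r : X' \to X$. If $U \subseteq X$ is open with a fine chart $P$, then $r^{-1}(U) \cong U_\Sigma$ over $U$, where $\Sigma = R(\sigma_P)$.
\end{prop}

\begin{proof}
Suppose first that $X$ has a global fine chart $P$. By \eqref{R2} and \eqref{R3}, we have $R(\sigma_x) = \{ \tau \cap \sigma_x : \tau \in \Sigma \}$ for all $x \in X$. So $Y$ is admissible iff the sets $Y(\tau)$, $\tau \in \Sigma$, cover $Y$. In particular, Lemma~\ref{lem:lift} shows that $X_\Sigma$ is admissible.

Let $Y$ be admissible. The unique $X$-morphisms $Y(\tau) \to X_\tau$ and $Y(\tau') \to X_{\tau'}$ both restrict on $Y(\tau) \cap Y(\tau') = Y(\tau \cap \tau')$ to the unique $X$-morphism to $X_{\tau \cap \tau'}$. They therefore glue to a morphism $Y \to X_\Sigma$. Any $X$-morphism $g : Y \to X_\Sigma$ agrees with this one on each $g^{-1}(X_\tau)$, again by Lemma~\ref{lem:lift}. Hence $X_\Sigma$ is terminal.

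In general, cover $X$ by open sets with fine charts. A terminal object restricts to a terminal object over every open subset. So the local terminal objects are uniquely isomorphic over overlaps, and uniqueness gives the cocycle condition. They glue to an admissible space $X'$, which is terminal because morphisms to it exist uniquely locally on $X$. The last assertion holds because both spaces are terminal over $U$.
\end{proof}

\subsection{Resolution of singularities} \label{section:resolution}

\begin{thm}[{\cite[Theorem~10.4.1]{GM}}] \label{thm:main}
Suppose $X$ is either an fs log differentiable space or a fine positive log differentiable space, and let $r : X' \to X$ be as in Proposition~\ref{prop:terminal}. Then:
\begin{enumerate}
\item \label{free} $X'$ is fs and free.
\item \label{smooth} $r$ is log smooth.
\item \label{iso} $r$ is an isomorphism over the free locus of $X$.
\item \label{proj} $r$ is locally projective, hence Euclidean proper.
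\item \label{surj} $r$ is surjective.
\end{enumerate}
\end{thm}

\begin{proof}
All the statements are local on $X$. So we may assume that $X$ has a fine chart $P$ and that $X' = X_\Sigma$ with $\Sigma = R(\sigma_P)$.

\eqref{free} The space $X_\tau$ has the fs chart $P_\tau$. Since $\tau$ is regular, evaluation at its $d$ vertices is a surjection $P^{\gp} \to \ZZ^d$, and $P_\tau$ is the preimage of $\NN^d$. Thus $P_\tau/P_\tau^* \cong \NN^d$. By \eqref{L3}, the stalks of $\ov{\M}_{X_\tau}$ are quotients of $\NN^d$ by faces, so they are free.

\eqref{smooth} The map of charts $P \to P_\tau$ is injective, and $X_\tau \to X \times_{\AA(P)} \AA(P_\tau)$ is the identity.

\eqref{iso} Let $x$ lie in the free locus. Shrink $X$ around $x$ so that the finitely generated monoid $F_x$ maps to units, and replace the chart $P$ by $P + F_x^{\gp}$. Then $P/P^* \cong \NN^d$, so $\sigma_P$ is regular and $P_{\sigma_P}=P$. By \eqref{R1}, $X' = X_{\sigma_P} = X$.

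\eqref{proj} Take $A$ as in Lemma~\ref{lem:ample}. The $X_{\tau_a}$ cover $X'$. Map $X_{\tau_a}$ to $W_a \subseteq \PP^A$ by $t_b/t_a \mapsto b-a$. We have $\tau_a \cap (b-a)^\perp = \tau_a \cap \tau_b$, so the locus in $X_{\tau_a}$ where $b-a$ is a unit is $X_{\tau_a} \cap X_{\tau_b}$. The maps agree on these overlaps because $c-b = (c-a)-(b-a)$. They therefore define a morphism $X' \to X \times \PP^A$ under which the preimage of $X \times W_a$ is exactly $X_{\tau_a}$. The map $X_{\tau_a} \to X \times W_a$ is a base change of
\[ \AA(P_{\tau_a}) \longrightarrow \AA(P \oplus \NN^{A \setminus \{a\}}), \]
which is a closed embedding by Lemma~\ref{lem:ample} and \eqref{L2}. Hence $X' \to X \times \PP^A$ is a closed embedding.

\eqref{surj} Let $x \in X$ and let $\xi : P \to K$ be its image in $\AA(P)$, so that $F := F_x$ is the set where $\xi \neq 0$. Choose $\tau \in \Sigma$ contained in $\sigma_x$ and of the same dimension. Then $P_\tau^*$ consists of the elements of $P^{\gp}$ which vanish on $\sigma_x$. Applying \eqref{D1} to $P/F$, which has no nonzero units, we find that $P \cap P_\tau^* = F$.

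The homomorphism $F^{\gp} \to K^*$ induced by $\xi$ extends to $P_\tau^*$. Indeed, if $X$ is fs, then \eqref{D2} for $P/F$ gives $P_\tau^* = F^{\gp}$. In the positive case, the group $K^* = \RR_{>0}$ is divisible. Extend further by zero on the ideal $P_\tau \setminus P_\tau^*$. We obtain a homomorphism $\xi' : P_\tau \to K$ with $\xi'|P = \xi$, and $(x,\xi')$ is a point of $X_\tau$ over $x$.
\end{proof}

\begin{cor}[{\cite[Corollary~10.4.2]{GM}}] \label{cor:corners}
If $X$ is a log smooth positive log differentiable space, then the space $X'$ of Theorem~\ref{thm:main} is a manifold with corners.
\end{cor}

\begin{proof}
We know that $X'$ is free. Locally on $X$, choose charts $Q \hookrightarrow P$ for the map from $X$ to the point such that $X \to \mathrm{pt} \times_{\AA(Q)} \AA(P)$ is smooth, and compute $X'$ using this $P$. Then $Q \to P_\tau$ is injective, and $X_\tau \to \mathrm{pt} \times_{\AA(Q)} \AA(P_\tau)$ is smooth by base change. So $X'$ is log smooth.
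\end{proof}

\subsection{Scholium}

The resolution commutes with isomorphisms and, more generally, with strict base change, because a chart pulls back to a chart. The proof of Theorem~\ref{thm:main} also applies to fine Zariski log schemes and fine log analytic spaces. There one takes $K$ to be an algebraically closed field in part \eqref{surj}, so that $K^*$ is divisible. Part \eqref{smooth} then follows from Kato's chart criterion \cite[3.5]{Kat1}, since $P^{\gp} = P_\tau^{\gp}$.

We have bypassed the functorial ideal sequences of \cite[\S9.4]{GM} and make no claim about them. W\l{}odarczyk's algorithm has the further property of commuting with products by regular cones. The subdivision $R$ does not have this property, and Theorem~\ref{thm:main} does not require it.

\begin{thebibliography}{ACMW}

\bibitem[ACMW]{ACMW} D.~Abramovich, Q.~Chen, S.~Marcus, and J.~Wise, \emph{Boundedness of the space of stable logarithmic maps}, J.~Eur.\ Math.\ Soc.\ \textbf{19} (2017); arXiv:1408.0869.

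\bibitem[Ash]{Ash} T.~Ashikaga, \emph{Multidimensional continued fractions for cyclic quotient singularities and Dedekind sums}, Kyoto J.~Math.\ \textbf{59} (2019).

\bibitem[Bak]{Bak} P.~Bakhtary, \emph{Sharp bounds and canonical blow-ups for toric projectivization}, arXiv:2605.25013.

\bibitem[CLS]{CLS} D.~Cox, J.~Little, and H.~Schenck, \emph{Toric varieties}, Grad.\ Stud.\ Math.\ 124, Amer.\ Math.\ Soc., 2011.

\bibitem[Fuj]{Fuj} A.~Fujiki, \emph{On resolutions of cyclic quotient singularities}, Publ.\ Res.\ Inst.\ Math.\ Sci.\ \textbf{10} (1974), 293--328.

\bibitem[Ful]{Ful} W.~Fulton, \emph{Introduction to toric varieties}, Ann.\ of Math.\ Stud.\ 131, Princeton Univ.\ Press, 1993.

\bibitem[GR]{GR} O.~Gabber and L.~Ramero, \emph{Foundations for almost ring theory}, Release 7.5, arXiv:math/0409584.

\bibitem[GM]{GM} W.~D.~Gillam and S.~Molcho, \emph{Log differentiable spaces and manifolds with corners}, arXiv:1507.06752.

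\bibitem[IT]{IT} L.~Illusie and M.~Temkin, \emph{Gabber's modification theorem (absolute case)}, Expos\'e VIII in Ast\'erisque \textbf{363--364} (2014); arXiv:1207.3648.

\bibitem[Kat1]{Kat1} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ.\ Press, 1989, 191--224.

\bibitem[Kat2]{Kat2} K.~Kato, \emph{Toric singularities}, Amer.\ J.~Math.\ \textbf{116} (1994), 1073--1099.

\bibitem[KU]{KU} K.~Kato and S.~Usui, \emph{Classifying spaces of degenerating polarized Hodge structures}, Ann.\ of Math.\ Stud.\ 169, Princeton Univ.\ Press, 2009.

\bibitem[KKMS]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford, and B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math.\ 339, Springer, 1973.

\bibitem[Kot]{Kot} C.~Kottke, \emph{Blow-up in manifolds with generalized corners}, arXiv:1509.03874.

\bibitem[KM]{KM} C.~Kottke and R.~B.~Melrose, \emph{Generalized blow-up of corners and fiber products}, arXiv:1107.3320.

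\bibitem[NS]{NS} J.~A.~Navarro Gonz\'alez and J.~B.~Sancho de Salas, \emph{$C^\infty$-differentiable spaces}, Lecture Notes in Math.\ 1824, Springer, 2003.

\bibitem[Niz]{Niz} W.~Nizio\l, \emph{Toric singularities: log-blow-ups and global resolutions}, J.~Algebraic Geom.\ \textbf{15} (2006), 1--29.

\bibitem[Ogus]{Ogus} A.~Ogus, \emph{Lectures on logarithmic algebraic geometry}, Cambridge Stud.\ Adv.\ Math.\ 178, Cambridge Univ.\ Press, 2018.

\bibitem[Oka]{Oka} M.~Oka, \emph{On the resolution of the hypersurface singularities}, in Complex analytic singularities, Adv.\ Stud.\ Pure Math.\ 8, North-Holland, 1987, 405--436.

\bibitem[SS]{SS} K.~Sato and Y.~Sato, \emph{Crepant property of Fujiki--Oka resolutions for Gorenstein abelian quotient singularities}, arXiv:2004.03522.

\bibitem[W\l o]{Wlo} J.~W\l odarczyk, \emph{Functorial resolution except for toroidal locus. Toroidal compactification}, arXiv:2007.13846.

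\end{thebibliography}

\end{document}
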